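\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\kloc}{k_{\mathrm{loc}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Optimal Linear Convergence for Nonsmooth Problems with\\ Arbitrarily Many Unknown Smooth Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convex piecewise smooth (PWS) function with quadratic growth can be minimized at a linear rate without knowing its smooth regions. The best available bound is $O(k\sqrt{L/\mu}\log(1/\epsilon))$ oracle calls, where the number $k$ of regions is often exponential in the size of the problem. We remove the dependence on $k$. For a PWS function on $\R^n$, minimized over any closed convex set, we give a bundle method that needs $O((d+1)\sqrt{L/\mu}\log(1/\epsilon))$ calls, where $d$ is the largest dimension of a subdifferential. The number $d+1$ is at most the number of regions that meet at a single point, and the method does not need to know it. We also prove a matching lower bound, which holds for randomized algorithms and unconstrained problems.
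\end{abstract}

\section{Introduction}

Quadratic growth (QG) gives first-order methods a dimension-free linear rate on smooth convex problems, but not on general nonsmooth ones. Piecewise smooth (PWS) objectives lie between these two classes. For the problem
\begin{equation}\label{eq:prob}
f^*:=\min_{x\in X}f(x),
\end{equation}
Zhang and Sra~\cite{ZS} proved that the bundle-level method converges linearly when $f$ is convex, has QG modulus $\mu$, and is $L$-smooth on each of $k$ unknown regions. Their bound is $O(k^2(L/\mu)\log(1/\epsilon))$ oracle calls.

The number of regions is usually very large. Consider the penalized objective
\begin{equation}\label{eq:example}
f(x)=f_0(x)+\sum_{j=1}^p\max\{f_j(x),0\},
\end{equation}
with smooth convex $f_j$. It can require $2^p$ regions. Yet each of its subdifferentials has dimension at most $p$, and much less if few of the $f_j$ vanish at a common point. This suggests the following question.
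\begin{center}
\fbox{\parbox{0.82\textwidth}{\centering\itshape Does the cost of global linear convergence depend on the number of regions, or only on the number of nonsmooth directions at a single point?}}
\end{center}
We show that it depends only on the latter, and we determine the dependence up to a constant factor.

\subsection{Overview of Existing Approaches}

The available global analyses rely on the pigeonhole principle. Among $k+1$ queries, two lie in the same region, and the earlier cut is accurate at the later query. Lin and Zhang combined this argument with acceleration and obtained $O(k\sqrt{L/\mu}\log(1/\epsilon))$ calls, first for a level method~\cite{LZ1} and then for a proximal bundle method~\cite{LZ2}. To our knowledge this is the best bound in the literature. The argument gives nothing unless the bundle holds at least as many cuts as there are relevant regions.

A second approach uses the $\mathcal{VU}$ decomposition at a minimizer, where $\mathcal V$ is the subspace parallel to the subdifferential~\cite{MS,HL,DJ}. Its fast rates are local and require regularity assumptions.

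\subsection{Main Contributions}

Let $d:=\max_x\dim\partial f(x)$, where $\dim$ denotes affine dimension.

\paragraph{i). A Local-to-Global Principle.} The bound $\dim\partial f\le d$ concerns one point at a time. We show that it forces a PWS function to behave smoothly on \emph{every} ball, outside a subspace of dimension $O(d+1)$, however many regions meet the ball (Theorem~\ref{thm:flat}).

\paragraph{ii). A Rate Independent of the Number of Regions.} We introduce a bundle method that queries the center of an ellipsoid inscribed in the epigraph of its model. It finds an $\epsilon$-optimal point in
\[
O\Big((d+1)\sqrt{L/\mu}\,\log(1/\epsilon)\Big)
\]
calls (Theorem~\ref{thm:main}). We always have $d+1\le k$. For~\eqref{eq:example}, the factor $2^p$ in earlier bounds becomes at most $p+1$.

\paragraph{iii). A Matching Lower Bound.} No randomized algorithm improves this rate by more than a constant factor. This holds even for unconstrained maxima of smooth convex functions of which at most $d+1$ are active at any point (Theorem~\ref{thm:lower}).

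\paragraph{Scope.} We require the piecewise structure on all of $\R^n$, as in~\eqref{eq:example}, although every query lies in $X$. The results of~\cite{ZS,LZ1,LZ2} require it only on $X$, and we do not know whether $k$ can be removed under that weaker assumption. Unlike those methods, ours takes bounds on $L$ and $\mu$ as inputs, keeps all its cuts, and solves a convex log-determinant program in each step. Our bounds count oracle calls only.

\paragraph{Organization of the Paper.} Section~\ref{sec:structure} proves the local-to-global principle. Section~\ref{sec:method} presents and analyzes the method, and Section~\ref{sec:lower} proves the lower bound. The appendix compares $d$ with the number of regions.

\subsection{Related Literature}

\paragraph{Bundle and Cutting-Plane Methods.} Our subproblem combines the proximal bundle step (see~\cite{LZ2} for its history) with the method of inscribed ellipsoids of Tarasov, Khachiyan and Erlikh~\cite{TKE}. Lemma~\ref{lem:null} is an analogue of their volume reduction inequality. A similar trace and log-determinant penalty appears in confidence-weighted learning~\cite{DCP}. The outer loop is the accelerated proximal scheme of~\cite{Guler,BT}, with errors treated as in~\cite{DGN}.

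\paragraph{Few Difficult Directions.} For quadratics with Hessian eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, Liu et al.~\cite{Liu} need $\tilde O(\min_j\{j+\sqrt{\lambda_j/\mu}\})$ gradients, and they extend their method to functions with Lipschitz Hessians. Gladin~\cite{Gladin} gives oracle bounds that adapt to a subspace discovered during the run. In our setting, the difficult subspace may change discontinuously from point to point. Weak formulations of a bound on a single Hessian eigenvalue, and their maximum principles, are familiar in nonlinear elliptic equations~\cite{HarveyLawson}.

\paragraph{Lower Bounds.} Our hard function starts from the maximum of coordinates of Nemirovski and Yudin~\cite{NY}, smoothed in the spirit of~\cite{GN}. We pass to randomized algorithms by a random rotation, as in~\cite{WS}.

\subsection{Notation and Assumptions}

The function $f:\R^n\to\R$ is convex, $X$ is closed and convex, and the solution set $X^*$ of~\eqref{eq:prob} is nonempty. We assume the QG condition
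\[
f(x)-f^*\ge\tfrac\mu2\dist^2(x,X^*),\qquad\forall x\in X.
\]
At $x\in X$, the oracle returns $f(x)$ and an arbitrary $f'(x)\in\partial f(x)$. We write $B(x;\delta)$ for the closed Euclidean ball, $P_U$ for the orthogonal projector onto a subspace $U$, and $a_+=\max\{a,0\}$. A function is $L$-smooth if its gradient is $L$-Lipschitz. All constants hidden by $O(\cdot)$ are absolute.

\section{From Pointwise to Global Structure}\label{sec:structure}

\subsection{The Problem Setup}

We use the definition of~\cite{ZS}, without a bound on the number of regions.

\begin{definition}[Piecewise Smoothness]
The function $f$ is \emph{$L$-PWS} if there are a locally finite covering $\{X_i\}$ of $\R^n$ and a selection $g(x)\in\partial f(x)$ such that
\begin{equation}\label{eq:pws}
f(x)-f(\bar x)-\ip{g(\bar x)}{x-\bar x}\le\tfrac L2\norm{x-\bar x}^2,\qquad\forall x,\bar x\in X_i,\ \forall i.
\end{equation}
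\end{definition}

The oracle need not return the selection $g$. Let $\kloc$ be the largest number of closures $\overline{X_i}$ with a common point. Lemma~\ref{lem:kloc} shows that $d+1\le\kloc\le k$. The next two definitions make no reference to regions.

\begin{definition}[Pointwise Smoothness]
The function $f$ is \emph{$(d,L)$-pointwise smooth} if, for every $y\in\R^n$ and every subspace $E$ of dimension $d+1$,
\[
\liminf_{E\ni h\to0}\frac{f(y+h)+f(y-h)-2f(y)}{\norm h^2}\le L.
\]
\end{definition}

For a $C^2$ function, this says that each Hessian has at most $d$ eigenvalues above $L$.

\begin{definition}[Flatness]
The function $f$ is \emph{$(r,\Lambda)$-flat} if, for every $x\in\R^n$ and $\delta>0$, there is a subspace $U$ of codimension at most $r$ such that
\[
f(x+h)\le f(x)+\Lambda\delta^2,\qquad\forall h\in U,\ \norm h\le\delta.
\]
\end{definition}

\subsection{The Guarantee and the Key Idea}

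\begin{theorem}\label{thm:flat}
Let $f:\R^n\to\R$ be convex and $L>0$.

a) If $f$ is $L$-PWS and $\dim\partial f(x)\le d$ for all $x$, then $f$ is $(d,L)$-pointwise smooth.

b) If $f$ is $(d,L)$-pointwise smooth, then it is $(4(d+1),\,512(d+1)L)$-flat.
\end{theorem}

Part b) is proved on the conjugate side. If the approximate subgradients at $x$ are not close to a low-dimensional subspace, then the conjugate of $f$ is nearly constant on a large simplex. A maximum principle gives a point where the conjugate has small curvature in $d+1$ directions. At the corresponding primal point, $f$ has large curvature in these directions.

\subsection{The Detailed Proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}(a)]
Fix $y$ and $E$. Since $\dim E>\dim\partial f(y)$, some unit vector $e\in E$ has the same inner product with all elements of $\partial f(y)$. Hence $\varphi(s):=f(y+se)$ is differentiable at $0$.

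Only finitely many regions meet a neighborhood of $y$. So, for every small $s>0$, a region containing $y+se$ also contains points $y+s'e$ with $s'>0$ arbitrarily small. Apply~\eqref{eq:pws} with $\bar x=y+s'e$ and let $s'\downarrow0$. As $\ip{g(\bar x)}e\in\partial\varphi(s')$ tends to $\varphi'(0)$, we obtain $\varphi(s)\le\varphi(0)+s\varphi'(0)+Ls^2/2$. The same bound holds at $-s$, and adding the two proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}(b)]
Fix $x$, $\delta$ and $g_0\in\partial f(x)$. Put $m=4(d+1)$, $\eta=128mL\delta^2$, and
\[
F(h)=f(x+h)-f(x)-\ip{g_0}h.
\]
Then $F$ is $(d,L)$-pointwise smooth, and its conjugate satisfies $F^*\ge0=F^*(0)$. The set $S=\{g:F^*(g)\le\eta\}$ is convex and compact. We claim that some subspace $V$ with $\dim V<m$ satisfies
\begin{equation}\label{eq:width}
\dist(g,V)\le\eta/\delta,\qquad\forall g\in S.
\end{equation}

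The claim implies the theorem. Let $U=(V+\R g_0)^\perp$, and take $h\in U$ with $\norm h\le\delta$ and $g\in\partial F(h)$. With $s=\max\{1,F^*(g)/\eta\}$ we have $g/s\in S$, so $\ip gh\le s\eta=\max\{\eta,F^*(g)\}$. Therefore
\[
f(x+h)-f(x)=F(h)=\ip gh-F^*(g)\le\eta=512(d+1)L\delta^2.
\]

\emph{Step 1: a large simplex.} To prove~\eqref{eq:width}, we may assume that $S$ spans at least $m$ dimensions. Choose $g_1,\dots,g_m\in S$ spanning a parallelepiped of maximal volume. Let $V_i$ be the span of $\{g_j:j\ne i\}$. By maximality, $\dist(g,V_i)\le\dist(g_i,V_i)$ for all $g\in S$. It thus suffices to show that $w:=\min_i\dist(g_i,V_i)\le\eta/\delta$.

Let $E_0$ be the span of all the $g_i$. The dual basis $\{g_i^*\}$ of $E_0$ satisfies $\norm{g_i^*}=1/\dist(g_i,V_i)\le1/w$. Let $\phi:E_0\to\R\cup\{\infty\}$ be the conjugate of $F|_{E_0}$. Then $0\le\phi\le F^*\le\eta$ on the simplex with vertices $0,g_1,\dots,g_m$.

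\emph{Step 2: a maximum principle.} For $u\in[-1,1]^m$, the point $p(u)=\frac1{4m}\sum_i(2+u_i)g_i$ lies in the relative interior of this simplex. Let $\bar u$ maximize $\phi(p(u))-\frac{2\eta}m\norm u^2$ over the cube. Comparison with $u=0$ gives $\norm{\bar u}^2\le m/2$. Hence there is a set $I$ of $m/2$ indices with $|\bar u_i|<1$.

Put $\bar p=p(\bar u)$ and take $y\in\partial\phi(\bar p)\subseteq E_0$. For small $a\in\R^m$ supported on $I$, and $h=\frac1{4m}\sum_{i\in I}a_ig_i$, we have
\[
\ip yh\le\phi(\bar p+h)-\phi(\bar p)\le\tfrac{4\eta}m\ip{\bar u}a+\tfrac{2\eta}m\norm a^2.
\]
The two linear terms must therefore coincide. Moreover, $\norm a^2=16m^2\sum_{i\in I}\ip{g_i^*}h^2$. On the span of $\{g_i:i\in I\}$, which has dimension $2(d+1)$, the quadratic form $\sum_{i\in I}\ip{g_i^*}h^2$ has trace at most $2(d+1)/w^2$. So at least $d+1$ of its eigenvalues are at most $2/w^2$. This gives a subspace $E$ of dimension $d+1$ such that, for small $h\in E$,
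\[
\phi(\bar p+h)\le\phi(\bar p)+\ip yh+\frac{\norm h^2}{2A},\qquad A:=\frac{w^2}{128m\eta}.
\]

\emph{Step 3: back to the primal.} Since $F(y)=\ip{\bar p}y-\phi(\bar p)$, for small $h\in E$ we get
\[
F(y+h)\ge\ip{\bar p+Ah}{y+h}-\phi(\bar p+Ah)\ge F(y)+\ip{\bar p}h+\tfrac A2\norm h^2.
\]
Pointwise smoothness at $y$ forces $A\le L$. Thus $w^2\le128mL\eta=\eta^2/\delta^2$.
\end{proof}

\section{The Inscribed Ellipsoid Bundle Method}\label{sec:method}

\subsection{The Algorithm and the Key Idea}

Let $\ell_i$ be the cuts generated so far, with slopes $g_i$, and put $a_i=(g_i,-1)\in\R^{n+1}$. Let $J=\diag(I_n,0)$. For a symmetric positive definite matrix $B$ of order $n+1$, define
\[
\psi(B)=\tfrac12\tr(BJB)-\tfrac n2-\log\det B.
\]
Given $\rho>0$, a prox-center $y\in\R^n$ and a tolerance $\eta>0$, set $\delta=\sqrt{\eta/\rho}$. The subproblem is
\begin{equation}\label{eq:sub}
\begin{aligned}
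\Phi:=\min_{x\in X,\ t\in\R,\ B\succ0}\quad&\frac1\eta\Big(t+\frac\rho2\norm{x-y}^2\Big)+\psi(B)\\
\text{s.t.}\quad&\ell_i(x)+\delta\norm{Ba_i}\le t,\quad\forall i.
\end{aligned}
\end{equation}
The constraints say that the ellipsoid with center $(x,t)$ and shape $\delta B$ lies in the epigraph of the cutting-plane model. The penalty $\psi$ rewards its volume, but keeps its horizontal radius at most $\delta$.

\begin{algorithm}[ht]
\caption{The Inscribed Ellipsoid Bundle Method}\label{alg}
\begin{algorithmic}[1]
\Require $x^0\in X$; the QG modulus $\mu$; a proximal parameter $\rho\ge\mu$.
\State Query $x^0$ and store its cut. Stop if $f'(x^0)=0$.
\State $N\gets\lceil6\sqrt{\rho/\mu}\,\rceil$ and $\eta_0\gets\norm{f'(x^0)}^2/(4\mu N)$.
\For{epochs $s=0,1,2,\dots$}
\State $\eta_s\gets4^{-s}\eta_0$, $x_0\gets x^s$, $y_1\gets x^s$.
\For{$j=1,\dots,N$}
\Repeat
\State Solve~\eqref{eq:sub} with $(y,\eta)=(y_j,\eta_s)$. Query $x$ and store its cut.
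\Until{$f(x)\le t$}
\State $(x_j,t_j)\gets(x,t)$ and $y_{j+1}\gets x_j+\beta_j(x_j-x_{j-1})$, where $\beta_j=\frac{j-1}{j+2}$.
\EndFor
\State $x^{s+1}\gets x_N$.
\EndFor
\end{algorithmic}
\end{algorithm}

Call a step \emph{null} if $f(x)>t$, and \emph{serious} otherwise. A null step cuts off the center of the ellipsoid, which raises $\Phi$ by an absolute constant. For an $(r,\Lambda)$-flat function, a serious step is a proximal step with error $K\eta$, where
\[
K:=r+1+\Lambda/\rho.
\]
Solving each proximal problem from scratch would cost an extra logarithmic factor. We avoid it by showing that, on average, moving the prox-center lowers $\Phi$ by only $O(K)$.

\subsection{The Convergence Guarantee}

\begin{theorem}\label{thm:main}
Let $f$ be convex and satisfy QG on $X$ with modulus $\mu$.

a) Suppose $f$ is $(r,\Lambda)$-flat. Let $M$ be its Lipschitz constant on $B(x^0;13\sqrt K\norm{f'(x^0)}/\mu)$. For every $\epsilon>0$, Algorithm~\ref{alg} generates a point $x^s\in X$ with $f(x^s)-f^*\le\epsilon$ within
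\[
O\Big(K\sqrt{\frac\rho\mu}\,\log\Big(2+\frac{KM^2}{\mu\epsilon}\Big)\Big)
\]
oracle calls.

b) Suppose $L\ge\mu$ and $f$ is $L$-PWS with $\dim\partial f(x)\le d$ for all $x$, or more generally that $f$ is $(d,L)$-pointwise smooth. With $\rho=L$, part a) holds with $K\le517(d+1)$, and the number of calls is
\[
O\Big((d+1)\sqrt{\frac L\mu}\,\log\Big(2+\frac{(d+1)M^2}{\mu\epsilon}\Big)\Big).
\]
\end{theorem}

Three comments are useful before the proof.

First, the bound is global and involves neither the number of regions nor $n$. For $d=0$ it has the order of the accelerated gradient method. The Lipschitz constant enters only through the logarithm.

Second, the method does not use $d$, $f^*$, $M$ or $\epsilon$, and it accepts arbitrary subgradients. A wrong estimate $\rho\ge\mu$ of $L$ only changes the leading factor to $(d+1)(1+L/\rho)\sqrt{\rho/\mu}$.

Third, part a) also covers functions without any pieces. Let $f=h\circ c$ be convex, where $h:\R^p\to\R$ is $M_h$-Lipschitz and $c$ has an $L_c$-Lipschitz Jacobian. Taking $U$ to be the kernel of the Jacobian shows that $f$ is $(p,\Lambda)$-flat with $\Lambda=M_hL_c/2$. The choice $\rho=\max\{\mu,\Lambda/p\}$ gives the leading factor $p+\sqrt{p\Lambda/\mu}$, without access to $h$ or $c$.

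\subsection{The Detailed Convergence Proof}

Part b) follows from part a) and Theorem~\ref{thm:flat}. So let $f$ be $(r,\Lambda)$-flat. Adding a constant to $f$ does not change the queries, and we assume $f^*=0$.

Problem~\eqref{eq:sub} is convex and strictly feasible. Its objective is at least
\[
\tfrac1\eta\big(\ell_1(x)+\tfrac\rho2\norm{x-y}^2\big)+\tfrac1{\rho\delta}\norm{Ba_1}+\psi(B).
\]
Since $\norm{JB}_F+\norm{Ba_1}$ is a norm in $B$, its sublevel sets are compact. Hence there is a solution $(x,t,B)$ with Lagrange multipliers $\lambda_i/\eta\ge0$, supported on the active constraints. Define
\[
\bar\ell=\sum_i\lambda_i\ell_i,\qquad u_i=\frac{Ba_i}{\norm{Ba_i}},\qquad w_i=\frac{\lambda_i\norm{Ba_i}}{\rho\delta},\qquad W=\sum_iw_i.
\]

\begin{lemma}[Optimality Conditions]
We have $\sum_i\lambda_i=1$, $t=\bar\ell(x)+\eta W$, and
\begin{align}
&\bar\ell(z)\ge\bar\ell(x)+\rho\ip{y-x}{z-x},\qquad\forall z\in X,\label{eq:kktx}\\
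&\tfrac1{\rho\delta}\textstyle\sum_i\lambda_i\norm{B'a_i}+\psi(B')\ge W+\psi(B),\qquad\forall B'\succ0,\label{eq:kktB}\\
&BJB+\textstyle\sum_iw_iu_iu_i^\top=I.\label{eq:john}
\end{align}
\end{lemma}

\begin{proof}
The Lagrangian separates in $t$, $x$ and $B$. Minimizing each part gives $\sum_i\lambda_i=1$, \eqref{eq:kktx} and~\eqref{eq:kktB}. Complementarity gives the formula for $t$. Stationarity in $B$ reads $BH+HB=2B^{-1}$, where $H=J+\frac1{\rho\delta}\sum_i\lambda_ia_ia_i^\top/\norm{Ba_i}$. The unique solution of this Lyapunov equation is $H=B^{-2}$, which is~\eqref{eq:john}.
\end{proof}

In particular, $\norm{JB\xi}\le\norm\xi$ for every $\xi$, and $\sum_iw_iu_iu_i^\top\preceq I$.

\begin{lemma}[Null Steps]\label{lem:null}
If $f(x)>t$, adding the cut at $x$ increases $\Phi$ by at least $1/50$.
\end{lemma}

\begin{proof}
Let $(x',t',B')$ be the new solution and $\gamma$ the increase. Put
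\[
\xi=\delta^{-1}B^{-1}(x'-x,\,t'-t),\qquad C=(B^{-1}B'^2B^{-1})^{1/2},\qquad D=C-I.
\]
Then $\norm{B'a}=\norm{CBa}$ for every $a$, and $\norm{Cu}\ge1+u^\top Du$ for every unit vector $u$. For each constraint active at $(x,t,B)$, feasibility of the new solution gives
\[
e_i:=-\ip{u_i}\xi-u_i^\top Du_i\ge0.
\]
For the new cut, with the corresponding unit vector $u$, it gives $\ip u\xi+1+u^\top Du<0$. Hence
\begin{equation}\label{eq:moved}
\norm\xi+\norm D_F>1.
\end{equation}

We next bound $\gamma$ from below. Let $\omega=\tr D-\log\det(I+D)$. Since $\frac12(C^2-I)\succeq D$, identity~\eqref{eq:john} yields
\[
\psi(B')-\psi(B)\ge\tr(BJBD)-\log\det C=\omega-\textstyle\sum_iw_iu_i^\top Du_i.
\]
Also $\eta\sum_iw_i\ip{u_i}\xi=\bar\ell(x')-\bar\ell(x)-(t'-t)$ and $\norm{x'-x}=\delta\norm{JB\xi}$. So~\eqref{eq:kktx} yields
\[
\tfrac1\eta\Big(t'-t+\tfrac\rho2\norm{x'-y}^2-\tfrac\rho2\norm{x-y}^2\Big)\ge\tfrac12\norm{JB\xi}^2-\textstyle\sum_iw_i\ip{u_i}\xi.
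\]
Adding the two estimates gives $\gamma\ge\frac12\norm{JB\xi}^2+\sum_iw_ie_i+\omega$. Applying $s-\log(1+s)\ge s^2/(2+2|s|)$ to the eigenvalues of $D$ gives $\omega\ge\norm D_F^2/(2+2\norm D_F)$.

Finally, \eqref{eq:john}, the Cauchy--Schwarz inequality and $\sum_iw_i\norm{Du_i}^2\le\norm D_F^2$ imply
\[
\norm\xi^2=\norm{JB\xi}^2-\sum_iw_i\ip{u_i}\xi\big(e_i+u_i^\top Du_i\big)\le\norm\xi\Big(\norm{JB\xi}+\sum_iw_ie_i+\norm D_F\Big).
\]
If $\gamma\le1/50$, then $\norm{JB\xi}\le1/5$, $\sum_iw_ie_i\le1/50$ and $\norm D_F\le1/4$. This contradicts~\eqref{eq:moved}.
\end{proof}

An ellipsoid inside the epigraph of $f$, centered above $X$, is feasible for every bundle. Thus $\Phi$ is bounded for fixed $(y,\eta)$, and each repeat loop terminates.

\begin{lemma}[Serious Steps]\label{lem:serious}
Suppose $f(x)\le t$.

a) We have $W\le4K$ and
\begin{equation}\label{eq:prox}
t+\rho\ip{y-x}{z-x}\le f(z)+K\eta,\qquad\forall z\in X.
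\end{equation}

b) A later subproblem, with center $y'$ and tolerance $\eta'\le\eta$, has value
\[
\Phi'\ge\psi(B)+W+\tfrac1{\eta'}\Big(t-\eta W+\rho\ip{y-x}{y'-x}-\tfrac\rho2\norm{x-y}^2\Big).
\]
\end{lemma}

\begin{proof}
\emph{Part a).} For $z\in X$ and $\tau>0$, let $U$ be the subspace given by flatness at $z$ with radius $\tau\delta$. Since each cut is a minorant of $f$,
\[
\ell_i(z)+\tau\delta\norm{P_Ug_i}\le f(z)+\Lambda\tau^2\delta^2.
\]
Let $\Pi$ be the orthogonal projector onto $B^{-1}(U\times\{0\})$, a subspace of codimension at most $r+1$. A unit vector $\xi=B^{-1}(h,0)$ in it has $\norm h=\norm{JB\xi}\le1$ and $\ip{Ba_i}\xi=\ip{g_i}h$. Hence $\norm{\Pi u_i}\le\norm{P_Ug_i}/\norm{Ba_i}$, and
\[
W=\sum_iw_i\norm{(I-\Pi)u_i}^2+\sum_iw_i\norm{\Pi u_i}^2\le r+1+\frac1{\rho\delta}\sum_i\lambda_i\norm{P_Ug_i}.
\]
Combining the two displays gives
\[
\bar\ell(z)+\tau\eta(W-r-1)\le f(z)+\tau^2\eta\Lambda/\rho.
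\]
With $\tau=1$, this and~\eqref{eq:kktx} give~\eqref{eq:prox}. With $\tau=2$ and $z=x$, the bound $f(x)\le\bar\ell(x)+\eta W$ gives $W\le2(r+1)+4\Lambda/\rho\le4K$.

\emph{Part b).} Let $(x',t',B')$ solve the later subproblem, and let $\delta'=\sqrt{\eta'/\rho}\le\delta$. The old cuts are retained, so $t'\ge\bar\ell(x')+\delta'\sum_i\lambda_i\norm{B'a_i}$. As $\delta'/\eta'\ge1/(\rho\delta)$, inequality~\eqref{eq:kktB} gives
\[
\Phi'\ge\psi(B)+W+\tfrac1{\eta'}\big(\bar\ell(x')+\tfrac\rho2\norm{x'-y'}^2\big).
\]
Insert~\eqref{eq:kktx} with $z=x'$, and minimize over $x'\in\R^n$.
\end{proof}

Let $\Delta_s:=8NK\eta_s$, so that $\Delta_0=2K\norm{f'(x^0)}^2/\mu$. Convexity and QG give $f(x^0)\le2\norm{f'(x^0)}^2/\mu\le\Delta_0$.

\begin{lemma}[One Epoch]\label{lem:epoch}
Suppose $f(x^s)\le\Delta_s$.

a) We have $f(x^{s+1})\le\Delta_{s+1}$ and $\norm{x^{s+1}-x^s}\le4\sqrt{\Delta_s/\mu}$.

b) The serious steps of epoch $s$, including the restart, lower $\Phi$ by at most $67NK$ in total.
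\end{lemma}

\begin{proof}
Write $\eta=\eta_s$, $t_0=f(x_0)$ and $x_{-1}=x_0$. Inequality~\eqref{eq:prox} is equivalent to
\begin{equation}\label{eq:three}
t_j+\tfrac\rho2\norm{x_j-y_j}^2+\tfrac\rho2\norm{z-x_j}^2\le f(z)+\tfrac\rho2\norm{z-y_j}^2+K\eta,\qquad\forall z\in X.
\end{equation}

\emph{Part a).} Let $x^*$ be the projection of $x_0$ onto $X^*$, so $\norm{x_0-x^*}^2\le2\Delta_s/\mu$. Put $\alpha_j=2/(j+1)$ and $v_0=x_0$, and define $v_j$ by $x_j=(1-\alpha_j)x_{j-1}+\alpha_jv_j$. Then $y_j=(1-\alpha_j)x_{j-1}+\alpha_jv_{j-1}$. Taking $z=(1-\alpha_j)x_{j-1}+\alpha_jx^*$ in~\eqref{eq:three} and dividing by $\alpha_j^2$ gives
\[
\tfrac{(j+1)^2}4t_j+\tfrac\rho2\norm{v_j-x^*}^2\le\tfrac{j^2-1}4t_{j-1}+\tfrac\rho2\norm{v_{j-1}-x^*}^2+\tfrac{(j+1)^2}4K\eta.
\]
All $t_j$ are nonnegative. Summing, we get for $1\le j\le N$
\[
\tfrac{(j+1)^2}4t_j+\tfrac\rho2\norm{v_j-x^*}^2\le\tfrac\rho\mu\Delta_s+\tfrac{(N+1)^2}{32}\Delta_s.
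\]
Since $36\rho/\mu\le(N+1)^2\le64\rho/\mu$, it follows that $t_N\le(\frac19+\frac18)\Delta_s\le\Delta_{s+1}$ and $\norm{v_j-x^*}^2\le6\Delta_s/\mu$. The point $x_N$ is a convex combination of the $v_j$, so $\norm{x_N-x_0}\le(\sqrt6+\sqrt2)\sqrt{\Delta_s/\mu}$.

\emph{Part b).} Take $z=x_{j-1}$ in~\eqref{eq:three} and use $\norm{y_j-x_{j-1}}\le\norm{x_{j-1}-x_{j-2}}$. Summing gives
\begin{equation}\label{eq:energy}
t_j+\tfrac\rho2\textstyle\sum_{i=1}^j\norm{x_i-y_i}^2\le\Delta_s+NK\eta=9NK\eta,\qquad0\le j\le N.
\end{equation}
For $j<N$, apply Lemma~\ref{lem:serious}(b) with $\eta'=\eta$, and then~\eqref{eq:prox} with $z=x_{j-1}$. The decrease of $\Phi$ at the $j$-th serious step is at most
\[
\tfrac\rho\eta\Big(\norm{x_j-y_j}^2+\beta_j\ip{y_j-x_j}{x_{j-1}-x_j}\Big)\le\tfrac\rho\eta\norm{x_j-y_j}^2+\tfrac{\beta_j}\eta(t_{j-1}-t_j)+K.
\]
For $j=N$, we have $y'=x_N$ and $\eta'=\eta/4$. Since $t_N\ge0$, the decrease is at most
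\[
\tfrac{5\rho}{2\eta}\norm{x_N-y_N}^2+3W\le\tfrac{5\rho}{2\eta}\norm{x_N-y_N}^2+12K.
\]
The $\beta_j$ are nondecreasing in $[0,1]$, so summation by parts gives $\sum_{j<N}\beta_j(t_{j-1}-t_j)\le\max_jt_j$. By~\eqref{eq:energy}, the total decrease is at most $45NK+9NK+NK+12K\le67NK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We may assume $\epsilon<\Delta_0$. Let $S=\lceil\log_4(\Delta_0/\epsilon)\rceil$ and $\delta_s=\sqrt{\eta_s/\rho}$. By Lemma~\ref{lem:epoch}, $f(x^S)\le\epsilon$ and $\norm{x^S-x^0}\le8\sqrt{\Delta_0/\mu}$. As $\delta_S\le\sqrt{\Delta_0/\mu}$, the function $f$ is $M$-Lipschitz on $B(x^S;\delta_S)$. There are $NS$ serious steps before epoch $S$. To count the null steps, let $\Phi_s$ be the value of the first subproblem of epoch $s$.

\emph{A lower bound on $\Phi_0$.} The first $n$ coordinate vectors and $a_1$ form a matrix of determinant $-1$. Hadamard's inequality therefore bounds $\det B$ by $\norm{Ba_1}$ times the product of the norms of the first $n$ columns of $B$. Since $\frac12(c^2-1)\ge\log c$ for $c>0$, we get $\psi(B)\ge-\log\norm{Ba_1}$. Hence
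\[
\Phi_0\ge-\frac{\norm{f'(x^0)}^2}{2\rho\eta_0}+\min_{c>0}\Big\{\frac c{\rho\delta_0}-\log c\Big\}\ge-2N-\log(\rho\delta_0).
\]

\emph{An upper bound on $\Phi_S$.} Let $U$ be given by flatness at $x^S$ with radius $\delta_S$. Put
\[
\theta=\min\{1,K\rho\delta_S/M\},\qquad A=P_U+\theta P_{U^\perp},\qquad B=\diag(A,\rho\delta_S).
\]
For every cut,
\[
\ell_i(x^S)+\delta_S\norm{Ba_i}\le\max_{\norm h\le\delta_S}f(x^S+Ah)+\eta_S\le f(x^S)+\Lambda\delta_S^2+M\theta\delta_S+\eta_S\le\Delta_S+2K\eta_S.
\]
So $(x^S,\Delta_S+2K\eta_S,B)$ is feasible, and
\[
\Phi_S\le8NK+2K+r\log(1/\theta)-\log(\rho\delta_S).
\]

By Lemmas~\ref{lem:null} and~\ref{lem:epoch}(b), the number of null steps is at most
\[
50(\Phi_S-\Phi_0+67NKS)=O\big(NKS+r\log(1/\theta)\big).
\]
Finally, $N\le7\sqrt{\rho/\mu}$ and $\Delta_S>\epsilon/4$ give $\theta^{-2}\le\max\{1,224M^2/(\mu\epsilon)\}$, and $\Delta_0\le2KM^2/\mu$. This proves the bound.
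\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

\subsection{The Problem Setup and the Guarantee}

An oracle is \emph{local} if its answer depends only on the restriction of $f$ to an arbitrarily small neighborhood of the query. For example, it may return the value and the whole subdifferential.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ with the following property. Let $d\ge1$, $q\ge0$ and $L/\mu\ge15000$, and let $n$ be sufficiently large in terms of $d$, $q$ and $L/\mu$. For every randomized algorithm that makes $q$ calls to a local oracle and outputs $\hat x$, there is $f:\R^n\to\R$ such that:

a) $f$ is a maximum of finitely many convex $L$-smooth functions, at most $d+1$ of which are active at any point, and $f$ satisfies QG on $X=\R^n$ with modulus $\mu$.

b) With probability at least $9/10$,
\[
f(\hat x)-f^*\ge\frac1{70}\exp\Big(-\frac{Cq}{(d+1)\sqrt{L/\mu}}\Big)\big(f(0)-f^*\big).
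\]

c) For $x^0=0$, the constant $M$ in Theorem~\ref{thm:main}(b) satisfies $M^2/\mu\le((d+1)L/\mu)^C(f(0)-f^*)$.
\end{theorem}

A function as in a) is $L$-PWS, with $\dim\partial f\le d$ and $\kloc\le d+1$: assign each point to one of its active functions. By c), Theorems~\ref{thm:main} and~\ref{thm:lower} agree up to a constant factor once $\epsilon/(f(0)-f^*)$ is polynomially small in $(d+1)L/\mu$. The rate is therefore optimal in terms of $d$, and also in terms of $\kloc$. The case $d=0$ is the classical smooth one~\cite{NY}.

\subsection{The Hard Function and the Key Idea}

The notation below is local to this section. We start from a smooth function $F_0$ whose gradient reveals about $m$ new coordinates per query. We then add pieces that hide all but two of them. The difficulty is to have only $O(m)$ pieces active at any point.

Fix integers $m\ge1$, $N\ge2m$ and $T\ge N$. For $i\ge1$, let
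\[
b_i=(1+1/N)^{-i},\quad\gamma_i=\sqrt{b_i},\quad c_i(v)=N(1-v/b_i),\quad\sigma_i(v)=\gamma_i\big(2c_i(v)+|c_i(v)|\big).
\]
Each $\sigma_i$ is convex, with slopes $-3N/\gamma_i$ and $-N/\gamma_i$. For $x\in\R^T$, define
\[
G_t(x,v)=Nm^2v+\frac12\sum_{i<t}\big(x_i+\sigma_i(v)\big)_+^2,\qquad H_t(v)=\frac12\sum_{i=t}^T\sigma_i(v)_+^2.
\]
The function $H_t$ is convex and differentiable, and $H_t'$ is strictly increasing on $[0,b_t]$. Let $\tau_{t,w}$ be the tangent line of $H_t$ at $w\in[0,b_{t+1}]$. Put
\[
\zeta=\frac1{4T}\min_{1\le t\le T}H_t(b_{t+1})>0,\qquad\zeta_t=2(T+1-t)\zeta.
\]
On $[b_{t+1},b_t]$, $H_t$ is a multiple of $(b_t-v)^2$. So for $u\ge b_t$ we have $\tau_{t,w}(u)\le\tau_{t,b_{t+1}}(b_t)=-H_t(b_{t+1})$, and thus
\begin{equation}\label{eq:neg}
\tau_{t,w}(u)+\zeta_t<0,\qquad\forall u\ge b_t.
\end{equation}
Choose a finite set $\mathcal W_t\subset[0,b_{t+1}]$ such that every $v\in[0,b_{t+1}]$ admits $w\in\mathcal W_t$ with $w\ge v$ and $\tau_{t,w}(0)\ge\tau_{t,v}(0)-\zeta$. For this $w$,
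\begin{equation}\label{eq:grid}
\tau_{t,w}\ge\tau_{t,v}-\zeta\quad\text{on }[0,\infty).
\end{equation}
The pieces are, for $1\le t\le T$ and $w\in\mathcal W_t$,
\[
F_0(x)=\min_{v\ge0}G_{T+1}(x,v),\qquad F_{t,w}(x)=\inf_{v\ge0}\Big\{G_t(x,v)+\tau_{t,w}\Big(v-\frac{\gamma_tx_t}{2N}\Big)\Big\}+\zeta_t.
\]
If $Nm^2+H_t'(w)<0$, then $F_{t,w}\equiv-\infty$ and we discard it. For $m=1$ this discards every $F_{t,w}$, because $H_t'(w)\le H_t'(b_{t+1})=-9N^2/(N+1)$.

Each remaining piece is finite. It is convex, being a partial infimum of a jointly convex function. Subtracting $\frac12\norm x^2$ makes it an infimum of concave functions. Hence each piece is $1$-smooth. Finally, set
\[
F(x)=\max\Big\{F_0(x),\ \max_{t,w}F_{t,w}(x)\Big\}+\frac12\sum_{i=1}^T(x_i-\gamma_i)_+^2.
\]

\subsection{The Detailed Proof}

Given $x$, let $v$ be any minimizer in the definition of $F_0(x)$, and put $p_i=(x_i+\sigma_i(v))_+/\gamma_i$. Then $\partial F_0(x)/\partial x_i=\gamma_ip_i$.

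\begin{lemma}[Few Active Pieces]\label{lem:ties}
If $F_{t,w}(x)\ge F_0(x)$, then $p_t>|c_t(v)|$. At most $10m+1$ pieces attain the maximum at any point.
\end{lemma}

\begin{proof}
Insert $v$ in the definition of $F_{t,w}(x)$. Since $G_t\le G_{T+1}$, the hypothesis gives $\tau_{t,w}(v-\gamma_tx_t/(2N))+\zeta_t\ge0$. By~\eqref{eq:neg}, $v-\gamma_tx_t/(2N)<b_t$. Equivalently, $x_t/\gamma_t+2c_t(v)>0$, so $p_t>|c_t(v)|$.

The right derivative of $G_{T+1}(x,\cdot)$ at $v$ is nonnegative and at most $N(m^2-\sum_ip_i)$. Hence $\sum_ip_i\le m^2$, and fewer than $m$ active indices $t$ have $|c_t(v)|>m$. The sequence $c_i(v)$ is nonincreasing, and $c_i(v)-c_{i+1}(v)=1-c_i(v)/N\ge1/2$ whenever $c_i(v)\le m$. So at most $4m+1$ indices have $|c_t(v)|\le m$. In total, at most $5m$ indices $t$ are active.

For fixed $x$ and $t$, write $\lambda=H_t'(w)$. Then $F_{t,w}(x)$ is an infimum of affine functions of $\lambda$, minus the conjugate $H_t^*(\lambda)$. This is strictly concave in $\lambda$, because $H_t$ is differentiable. Thus at most two values of $w$ are active for each $t$.
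\end{proof}

\begin{lemma}[Two Coordinates per Query]\label{lem:chain}
If $\bar x_i=0$ for all $i\ge t$, then $F$ does not depend on $x_{t+2},\dots,x_T$ in a neighborhood of $\bar x$.
\end{lemma}

\begin{proof}
The terms $(x_i-\gamma_i)_+^2$ with $i\ge t$ vanish near $\bar x$. It remains to examine the maximum. For $t'\ge t$ we have $G_{T+1}(\bar x,\cdot)=G_{t'}(\bar x,\cdot)+H_{t'}$.

\emph{Case 1: $F_0(\bar x)$ has a minimizer $v\le b_{t+1}$.} Since $H_t$ is differentiable, $v$ also minimizes $G_t(\bar x,\cdot)+\tau_{t,v}$ on $[0,\infty)$, with the same value. By~\eqref{eq:grid}, some $w\in\mathcal W_t$ satisfies
\[
F_{t,w}(\bar x)\ge F_0(\bar x)+\zeta_t-\zeta>F_0(\bar x).
\]
For $t'>t$, the bound $\tau_{t',w'}\le H_{t'}$ gives $F_{t',w'}(\bar x)\le F_0(\bar x)+\zeta_t-2\zeta$. So only pieces $F_{i,w}$ with $i\le t$ are active near $\bar x$. These depend only on $x_1,\dots,x_t$.

\emph{Case 2: all minimizers exceed $b_{t+1}$.} The set of minimizers is locally bounded and has a closed graph, so the same holds for $x$ near $\bar x$. For $i\ge t+2$ we then have $c_i(v)\le c_{t+2}(b_{t+1})=-1$. Thus $\sigma_i(v)\le-\gamma_i$, and $p_i=0$ near $\bar x$. Consequently $F_0$ is locally independent of $x_i$, and no $F_{i,w}$ is active by Lemma~\ref{lem:ties}.
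\end{proof}

\begin{lemma}[Growth]\label{lem:growth}
Let $Z=\{x:x_i\le-3N\gamma_i,\ \forall i\}$. Then $F=0$ on $Z$, and
\[
\frac{m^2}{100N^2}\dist^2(x,Z)\le F(x)\le Nm^2(1+\norm x)+\norm x^2,\qquad\forall x\in\R^T.
\]
\end{lemma}

\begin{proof}
Clearly $F\ge F_0\ge0$. On $Z$, inserting $v=0$ in each piece and using~\eqref{eq:neg} gives $F\le0$. The upper bound follows by inserting $v=1+\norm x$, for which all $\sigma_i(v)\le0$ and~\eqref{eq:neg} applies.

For the lower bound, let $v$ again be a minimizer for $F_0(x)$. Then
\[
(x_i+3N\gamma_i)_+\le
\begin{cases}
\gamma_ip_i+3Nv/\gamma_i&\text{if }b_i\ge v,\\
(x_i-\gamma_i)_++4N\gamma_i&\text{if }b_i<v.
\end{cases}
\]
The geometric sums $\sum_{b_i\ge v}v^2/b_i$ and $\sum_{b_i<v}b_i$ are each at most $(N+1)v\le2Nv$. Hence
\[
\dist^2(x,Z)\le2\sum_i\gamma_i^2p_i^2+2\sum_i(x_i-\gamma_i)_+^2+100N^3v\le\frac{100N^2}{m^2}F(x).\qedhere
\]
\end{proof}

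\begin{proof}[Proof of Theorem~\ref{thm:lower}]
After multiplying the objective by a constant, we may assume $L=4$. Choose
\[
m=\max\{1,\lfloor(d-1)/10\rfloor\},\qquad N=\big\lfloor m\sqrt{L/(3528\mu)}\big\rfloor,\qquad T=2q+N.
\]
Then $N\ge2m$, and $N$ is at least an absolute constant times $(d+1)\sqrt{L/\mu}$. Let $R=2\dist(0,Z)\le6N^{3/2}$. For an $n\times T$ matrix $Q$ with orthonormal columns, define
\[
f(x)=\max\big\{F(Q^\top x),\ 2(\norm x-R)_+^2\big\}.
\]

\emph{Part a).} This is a finite maximum of convex $4$-smooth functions. If $m=1$, there are two of them. Otherwise, at most $10m+2\le d+1$ are active at any point, by Lemma~\ref{lem:ties}. We have $f^*=0$ and $X^*=Z'\cap B(0;R)$, where $Z'=\{x:Q^\top x\in Z\}$.

Let $x'$ be the projection of $x$ onto $Z'$, and let $e=(\norm{x'}-R)_+$. The set $Z'$ contains a point of norm $R/2$. Moving $x'$ toward it by the fraction $e/(e+R/2)$ reaches $X^*$, over a distance of at most $3e$. With Lemma~\ref{lem:growth}, this gives
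\[
\dist(x,X^*)\le4\dist(Q^\top x,Z)+3(\norm x-R)_+\le42\frac Nm\sqrt{f(x)}.
\]
So $f$ satisfies QG with modulus $m^2/(882N^2)\ge\mu$.

\emph{Part b).} Choose $R'$ such that $2(s-R)_+^2>Nm^2(1+s)+s^2$ for all $s\ge R'$. By Lemma~\ref{lem:chain} and compactness, there is $\varrho\in(0,\gamma_T]$ such that, for every $t$, the function $F$ is independent of $z_{t+2},\dots,z_T$ on the open convex set
\[
\{z\in\R^T:\ \norm z<R'+1,\ |z_i|<\varrho\ \ \forall i\ge t\}.
\]
Draw $Q$ uniformly at random, and regard the output as query number $q+1$. Consider a simulated run that answers query $j$ using $f_j$, the function obtained from $f$ by setting the columns of $Q$ after the first $2j$ to zero.

The $j$-th simulated query $x$ depends only on the algorithm's randomness and the first $2j-2$ columns. Given these, each later column $Q_i$ is uniform on a sphere in a subspace of dimension at least $n-T$. If $\norm x\le R'$, Chebyshev's inequality gives
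\[
\mathbb P\big(|\ip{Q_i}x|\ge\varrho\big)\le\frac{R'^2}{\varrho^2(n-T)}.
\]
For large $n$, a union bound shows that, with probability at least $9/10$, none of these events occurs for any $j\le q+1$ and $i>2j-2$. In that case $f$ and $f_j$ agree near query $j$. For $\norm x\le R'$ this follows from the choice of $\varrho$, with $t=2j-1$. For $\norm x>R'$ both functions equal $2(\norm x-R)^2$. By induction, the simulated run is the true run.

On this event, either $\norm{\hat x}>R'$ and $f(\hat x)>Nm^2$, or the last $N$ coordinates of $Q^\top\hat x$ exceed $-\gamma_T$. In the latter case $\dist^2(Q^\top\hat x,Z)\ge4N^3b_T$. Since $f(0)\le Nm^2$, in both cases
\[
f(\hat x)\ge\frac{Nm^2}{25}\,b_T\ge\frac1{70}\exp(-2q/N)\,f(0).
\]
Averaging gives a fixed $Q$ for which this holds with probability at least $9/10$.

\emph{Part c).} Lemma~\ref{lem:growth} gives $0\le f(x)\le Nm^2(1+\norm x)+2\norm x^2$. It also gives $f(0)\ge Nm^2/35$, because $T\ge N$. By convexity, the Lipschitz constant of $f$ on $B(0;s)$ is bounded by a polynomial in $N$ and $s$ that does not depend on $q$. This bounds $\norm{f'(0)}$, then the radius in Theorem~\ref{thm:main}, and then $M$, by fixed powers of $(d+1)L/\mu$.
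\end{proof}

\begin{thebibliography}{99}
\bibitem{BT} A. Beck and M. Teboulle, A fast iterative shrinkage-thresholding algorithm for linear inverse problems, SIAM J. Imaging Sci., 2 (2009).
\bibitem{DJ} D. Davis and L. Jiang, A local nearly linearly convergent first-order method for nonsmooth functions with quadratic growth, Found. Comput. Math. (2024).
\bibitem{DGN} O. Devolder, F. Glineur and Y. Nesterov, First-order methods of smooth convex optimization with inexact oracle, Math. Program., 146 (2014).
\bibitem{DCP} M. Dredze, K. Crammer and F. Pereira, Confidence-weighted linear classification, ICML, 2008.
\bibitem{Gladin} E. Gladin, Dimension-adaptive accuracy certificates for convex optimization, arXiv:2610.11448, 2026.
\bibitem{Guler} O. G\"uler, New proximal point algorithms for convex minimization, SIAM J. Optim., 2 (1992).
\bibitem{GN} C. Guzm\'an and A. Nemirovski, On lower complexity bounds for large-scale smooth convex optimization, J. Complexity, 31 (2015).
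\bibitem{HL} X. Y. Han and A. S. Lewis, Survey descent: A multipoint generalization of gradient descent for nonsmooth optimization, SIAM J. Optim., 33 (2023).
\bibitem{HarveyLawson} F. R. Harvey and H. B. Lawson, Dirichlet duality and the nonlinear Dirichlet problem, Comm. Pure Appl. Math., 62 (2009).
\bibitem{LZ1} Z. Lin and Z. Zhang, Accelerated prox-level methods for unknown piecewise-smooth optimization I: Convex optimization, arXiv:2601.14680, 2026.
\bibitem{LZ2} Z. Lin and Z. Zhang, Proximal bundle methods: Global linear convergence under piecewise smoothness and universal acceleration, arXiv:2609.11480, 2026.
\bibitem{Liu} Y. Liu, H. Zhao, Y. Xu, P. Yue and C. Fang, Accelerated gradient algorithms with adaptive subspace search for instance-faster optimization, arXiv:2312.03218, 2023.
\bibitem{Mat} J. Matou\v sek, Using the Borsuk--Ulam Theorem, Springer, 2003.
\bibitem{MS} R. Mifflin and C. Sagastiz\'abal, A $\mathcal{VU}$-algorithm for convex minimization, Math. Program., 104 (2005).
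\bibitem{NY} A. Nemirovski and D. Yudin, Problem Complexity and Method Efficiency in Optimization, Wiley, 1983.
\bibitem{TKE} S. P. Tarasov, L. G. Khachiyan and I. I. Erlikh, The method of inscribed ellipsoids, Dokl. Akad. Nauk SSSR, 298 (1988), pp. 1081--1085.
\bibitem{WS} B. Woodworth and N. Srebro, Tight complexity bounds for optimizing composite objectives, NIPS, 2016.
\bibitem{ZS} Z. Zhang and S. Sra, Linearly convergent algorithms for nonsmooth problems with unknown smooth regions, arXiv:2507.19465, 2025.
\end{thebibliography}

\appendix
\section{Appendix}

We use the Lusternik--Schnirelmann theorem~\cite[Theorem 2.1.1]{Mat}: if $j$ closed sets cover a sphere centered at the origin of $\R^j$, then one of them contains a pair of antipodal points.

\begin{lemma}\label{lem:kloc}
If $f$ is convex and $L$-PWS, then $\dim\partial f(y)+1\le\kloc$ for every $y$.
\end{lemma}

\begin{proof}
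Suppose $y$ lies in exactly $j$ closures $\overline{X_i}$ and $\dim\partial f(y)\ge j$. Let $E$ be a $j$-dimensional subspace parallel to $\partial f(y)$. For some $c>0$ and all $h\in E$,
\[
f(y+h)+f(y-h)-2f(y)\ge\max_{g_1,g_2\in\partial f(y)}\ip{g_1-g_2}h\ge c\norm h.
\]
By local finiteness, the $j$ closures cover a neighborhood of $y$. So every small sphere in $E$ contains a vector $h$ with $y+h$ and $y-h$ in the same $\overline{X_i}$.

Adding~\eqref{eq:pws} in both directions gives $\ip{g(x)-g(\bar x)}{x-\bar x}\le L\norm{x-\bar x}^2$ on $X_i$. Passing to the limit gives $g_\pm\in\partial f(y\pm h)$ with
\[
f(y+h)+f(y-h)-2f(y)\le\ip{g_+-g_-}h\le2L\norm h^2.
\]
The two bounds contradict each other when $\norm h<c/(2L)$.
\end{proof}

\end{document}
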